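\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}{Conjecture}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Stab}{\operatorname{Stab}}

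\title{The Chow class of a Lagrangian plane\\ in a hyperk\"ahler variety of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song's formula expresses the class of a Lagrangian plane in a variety of $K3^{[n]}$-type through the class of a line and the square root of the Todd class. Oberdieck established it in cohomology for primitive line classes. We prove that it holds in the rational Chow ring, for every Lagrangian plane in every projective variety of $K3^{[n]}$-type.
\end{abstract}

\section{Introduction}
By a hyperk\"ahler variety we mean a smooth, projective, simply connected complex variety $X$ whose holomorphic two-forms are the multiples of a symplectic form. Let $\dim X=2n$. A subvariety $P\cong\p^n$ of $X$ is called a Lagrangian plane. The Beauville--Bogomolov--Fujiki form turns the class $\ell\in H_2(X,\BZ)$ of a line in $P$ into a rational divisor class $L$. Suppose that $X$ is of $K3^{[n]}$-type, that is, a deformation of the Hilbert scheme $S^{[n]}$ of a K3 surface. Then $(L,L)=-(n+3)/2$ by Bakker \cite{Ba}. The cohomology class of $P$ was computed for $n=2,3,4$ in \cite{HT,HHT,BJ}, and Song proposed a formula for all $n$. Write $[\,\cdot\,]_k$ for the component of codimension $k$.

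\begin{conj}[{\cite[Conj.~2.2.10]{So}}]\label{conj}
If $X$ is of $K3^{[n]}$-type, then $[P]=[\exp(L)\sqrt{\td_X}]_n$ in $H^{2n}(X,\BQ)$.
\end{conj}

Oberdieck \cite{Ob1} proved this when $\ell$ is primitive. Song also asked whether the formula holds modulo rational equivalence. This question is discussed in \cite[Sec.~4.3]{Ob1}, where it is left open even for the plane $C^{[n]}\subset S^{[n]}$ of a $(-2)$-curve $C$. We answer it in general.

\begin{thm}\label{thm:main}
Let $X$ be a hyperk\"ahler variety of $K3^{[n]}$-type and $P\subset X$ any Lagrangian plane. In the Chow ring $A^*(X)_\BQ$ we have
\[
\big[\exp(L)\sqrt{\td_X}\big]_n=[P],\qquad \big[\exp(L)\sqrt{\td_X}\big]_k=0\quad\text{for }k>n.
\]
\end{thm}

There is no hypothesis on the divisibility of $\ell$ or on the Picard rank, and $X$ need not be a moduli space of sheaves. For $n=1$ the theorem is the Beauville--Voisin relation $c_2(S)=24\,o_S$ \cite{BV}. We assume $n\ge2$ from now on.

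Relations in the Chow ring specialize, but they need not deform. So we cannot move $(X,P)$ to a Hilbert scheme as in \cite{Ob1}. We must work at the generic point of its polarized family, where there is in general no associated K3 surface, twisted or not. There we construct a whole system of moduli spaces $M_w$ that includes a birational model of $X$. The motive of one of them has a summand $\Fs$ which can replace the missing surface, and we prove the Beauville--Voisin relations for $\Fs$. Correspondences of extensions then produce the fundamental class of $X$ from $n$ copies of $\Fs$. As a result, both sides of Song's formula lie in a sum of simple modules over the Virasoro algebra, where cohomology detects equality.

Using irreducibility under the Virasoro algebra to lift relations to the Chow ring is an idea of Maulik and Negu\c t \cite{MN}, who applied it to Hilbert schemes. We also use Markman's formula for the diagonal \cite{Ma1}, in the Chow ring as in \cite{MZ}, Joyce's vertex algebra \cite{Jo}, and the recursion of \cite{EGL}. Oberdieck's theorem is an input to the proof. Section~\ref{sec:prelim} sets up the tools, Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:open} lists two questions. The spaces $M_w$ are constructed in the appendix.

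\section{Preliminaries}\label{sec:prelim}
Chow groups and Chow motives have complex coefficients. We write morphisms of motives using elements, and $\int_M$ denotes pushforward along any projection $M\times B\to B$. We regard a class $F=\sum F_k$ as a Chern character with virtual Chern roots $x_i$. Thus we have Chern classes $c_k(F)$, complete symmetric functions $h_k(F)$, Schur functions $s_\mu(F)$, the dual $F^\vee$, and
\[
c(z;F)=\prod_i(z-x_i)=z^{F_0}\exp\Big(-\sum_{k\ge1}(k-1)!\,F_kz^{-k}\Big).
\]

\subsection{The lattice}\label{sec:lattice}
Let $\Lambda$ be the Mukai lattice. A \emph{root} is a vector of square $-2$. Fix a primitive sublattice $N\subset\Lambda$ of signature $(2,1)$ and roots $s,t\in N$ such that $v=s+t$ is primitive of square $2n-2$ and
\begin{equation}\label{Ptype}
|(r,v)|\ge n-1\quad\text{for every root $r$ in the plane }\BQ s+\BQ t.
\end{equation}
For $w\in N$ we write $w^\perp$ for the complement in $N$, and $n(w)=w^2/2+1$. If $w^2>0$, then $w^\perp$ is isotropic if and only if $-\det(N)\,w^2$ is a square.

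We call $w$ \emph{admissible} if it is primitive and either $w^2=-2$ or $w^2>0$. Admissible vectors $(w_1,w_2)$ form a \emph{Hall pair} if $w_1^2>0$, $(w_1,w_2)>0$, their span is indefinite, and $w_1\wedge w_2\in\wedge^2N$ is primitive. A \emph{frame} is a triple of linearly independent roots of $N$. Its \emph{group} $W$ is generated by the three reflections $\R_r(a)=a+(a,r)r$.

\begin{lemma}\label{lem:dense}
Let $W$ be the group of a frame, let $w,a\in N$ be non-isotropic with $w\wedge a$ primitive, and let $q$ be a nonconstant integral polynomial with simple roots. For any $K_0$, the elements $\gamma\in W\cap\SO(N)$ such that
\begin{gather*}
\gamma\equiv1\bmod 2,\qquad w\wedge\gamma a\text{ is primitive},\\
K:=|(w,\gamma a)|>K_0,\qquad q(K)\text{ is not a square}
\end{gather*}
are Zariski dense in $\SO(N_\BC)$.
\end{lemma}
\begin{proof}
Two independent roots span an indefinite plane. So $\R_{r_1}\R_{r_2}$ generates a dense subgroup of a maximal torus. The axis of this torus and the axis of its conjugate by $\R_{r_3}$ span a nondegenerate plane. Hence the two tori lie in no common Borel subgroup, and $W\cap\SO(N)$ is dense.

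Its elements $g$ with $|\mathrm{tr}\,g|>3$ are still dense. Let $1,\epsilon^{\pm1}$ be the eigenvalues of such a $g$, and $e\in N$ its axis. Then $(w,g^ka)=f(\epsilon^k)$, where $f(y)=f_{-1}y^{-1}+f_0+f_1y$ has two critical values, both varying with $e$. After discarding a proper closed set of $g$, we may assume that $q(\pm f)$ have simple zeros in $\BC^*$, and that $\delta=(a,e)^2w^2-(w,e)^2a^2\ne0$.

By Siegel's theorem, $q(\pm f(\epsilon^k))$ is a square for only finitely many $k$. A prime dividing $w\wedge g^ka$ divides $\delta$. So $g^k$ has all the required properties if $k$ is large and $g^k\equiv1\bmod 2\delta$. These powers are dense in the torus containing $g$.
\end{proof}

Next we fix a primitive vector $u\in s^\perp$ such that
\begin{equation}\label{u}
u\wedge v\text{ and }u\wedge s\text{ are primitive},\qquad u^\perp\text{ is anisotropic},\qquad (u,t)\neq0 .
\end{equation}
Such a vector exists. The first two conditions exclude at most one line in $s^\perp/p\,s^\perp$ for finitely many odd primes $p$, and at most two of the three lines for $p=2$. Anisotropy can be forced by a congruence on $u^2$ at one more prime.

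An anisotropic indefinite lattice of rank two has an infinite isometry group. So if it contains one root, it contains two independent ones. Choose a root $s'\neq\pm s$ in $u^\perp$. We call $(s,s',t)$ the \emph{standard frame}.

\subsection{The moduli spaces}
Fix a component $\mathcal D$ of the period domain of Hodge structures of K3 type on $\Lambda$ for which $N$ is algebraic. The next proposition is proved in the appendix. One should think of $M_w$ as a moduli space of objects of class $w$, and of $\F(w',w)$ as $-\ch\,R\Hom(\CU_{w'},\CU_w)$.

Each $M_w$ has several birational models. Their motives are identified as algebras, compatibly with integrals and with the classes $\F$. Geometric statements refer to a suitable model. Cohomology means \'etale cohomology with coefficients in $\overline\BQ_l\cong\BC$.

\begin{prop}\label{prop:moduli}
There are an algebraically closed field $\Bbbk$, smooth projective $\Bbbk$-varieties $M_w$ of dimension $2n(w)$ for all admissible $w$, and classes $\F(w',w)\in A^*(M_{w'}\times M_w)$ with the following properties.
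\begin{enumerate}
\item[\rm(M0)] Let $w^2>0$. For every very general point of $\mathcal D$, some isomorphism $\Bbbk\cong\BC$ turns $M_w$ into a variety of $K3^{[n(w)]}$-type whose Markman--Mukai lattice is $(\Lambda,w)$ with that period. In particular $M_w$ has Picard rank two.
\item[\rm(M1)] $\F(w,w')=\F(w',w)^\vee$, $M_{-w}=M_w$, and $\F(w',-w)=-\F(w',w)$.
\item[\rm(M2)] The ring $H^*(M_w)$ is generated by linear maps $p_k:\Lambda_\BC\to H^{2k}(M_w)$, with $p_0=(w,-)$ and $p_1(w)=0$. For $w^2>0$, the map $p_1$ is an isometry on the complement of $w$. The class of $\F(w',w)$ is
\begin{equation}\label{kunneth}
\sum_{i,j}\frac{(-1)^i}{i!\,j!}(p_i,p_j),\qquad (p_i,p_j)=\sum_\alpha p_i(e_\alpha)\boxtimes p_j(e^\alpha),
\end{equation}
for dual bases $e_\alpha,e^\alpha$. An isometry $\gamma$ of $\Lambda_\BC$ with $\gamma w=w'$ induces a ring isomorphism $p_k(a)\mapsto p_k(\gamma a)$ preserving integrals. Here $M_{w'}$ may also be replaced by $S^{[n(w)]}$.
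\item[\rm(M3)] Let $w^2>0$ and $m=n(w)$. Then $c_{2m}(\F(w,w))=[\Delta]$, and $c_k(\F(w,w))=0$ for $k=2m-1$ and $k>2m$. Moreover $\ch(T_{M_w})=2+\Delta^*\F(w,w)$.
\item[\rm(M4)] For a root $r$ there is an algebra isomorphism $\Fh(M_{\R_rw})\cong\Fh(M_w)$ preserving integrals, under which $\F(w',\R_rw)=\F(w',w)+\F(w',r)\F(r,w)$.
\item[\rm(M5)] Let $(w_1,w_2)$ be a Hall pair with sum $w$. There are a smooth projective variety $Z$ mapping to $M_{w_1}$, $M_{w_2}$, $M_w$, and classes $z,z'\in A^1(Z)$, such that for all $w'$
\begin{equation}\label{additive}
e^{z'}\F(w',w)=\F(w',w_1)+e^z\F(w',w_2)\quad\text{on }M_{w'}\times Z.
\end{equation}
The pushforward of $z^i$ to $M_{w_1}\times M_{w_2}$ is $\pm\Res_z z^i/c(z;\F(w_2,w_1))$, with a sign independent of $i$. The pushforward of $(z-z')^i$ to $M_w\times M_{w_2}$ is $\Res_z z^i\,c(z;\F(w_2,w))$.
\item[\rm(M6)] For roots $s,t$ as in \eqref{Ptype} there is a morphism $\p^n\to M_{s+t}$ which pulls $\F(w',s+t)$ back to $e^{-z/2}\F(w',s)+e^{z/2}\F(w',t)$, where $-z$ is the hyperplane class.
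\end{enumerate}
\end{prop}

The correspondence $Z$ defines two mutually adjoint operations,
\[
[y_1,y_2]\in A^*(M_w),\qquad [y,y_2]^\dagger\in A^*(M_{w_1}),
\]
for $y_i\in A^*(M_{w_i})$ and $y\in A^*(M_w)$. Call $\dim y-n(w)$ the \emph{excess} of a cycle $y$ on $M_w$. Both operations add excesses.

Let $K=(w_1,w_2)$, so that $n(w)=n(w_1)+n(w_2)+K-1$. Let $\rho\in w^\perp_\BC$ be nonzero and isotropic. Put $\kappa=(\rho,w_2)$, which is nonzero, and $D=p_1(\rho)\boxtimes1+1\boxtimes p_1(\rho)$. On $Z$ we have $p_1(\rho)=D+\kappa z$. So the pushforward of $p_1(\rho)^{K-1+d}$ to $M_{w_1}\times M_{w_2}$ is $\pm\kappa^{K-1}$ times
\begin{equation}\label{push}
\sum_{i=0}^d\binom{K-1+d}{d-i}\kappa^iD^{d-i}\,h_i(\F(w_2,w_1)).
\end{equation}

\subsection{Algebraic descendents}
Choose a frame $(r_1,r_2,r_3)$. Since $M_{r_i}$ is a point, we can define $p_k(a)\in A^k(M_w)$ for $a\in N_\BC$ by extending $p_k(r_i)=k!\,\F_k(r_i,w)$ linearly. We call these classes the \emph{$N$-descendents}.

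Let $\F^N$ be the expression \eqref{kunneth} formed with dual bases of $N_\BC$, and put $\F^T=\F-\F^N$. Both parts satisfy \eqref{additive}. The class $\F^T$ starts in codimension two, because divisors are detected in cohomology. Hence $\F^T_2$ is additive on $Z$, with no contribution from $z$ or $z'$.

By (M4), an element $\gamma$ of the group of the frame identifies $\Fh(M_w)$ with $\Fh(M_{\gamma w})$. This identification sends $p_k(a)$ to $p_k(\gamma a)$ and preserves $\F^T$. In particular
\begin{equation}\label{linear}
k!\,\F_k(r,w)=p_k(r)\qquad\text{for all }r\in Wr_i .
\end{equation}

\subsection{Standard states}\label{sec:states}
Let $T$ be a Chow motive with a nondegenerate symmetric form $T\otimes T\to\one$, whose realization is the $21$-dimensional space $N^\perp_\BC\subset\Lambda_\BC$. We construct one in Section~\ref{sec:surface}. Let $\BD=\BD_N\otimes\BD_T$ be the free commutative algebra on generators $p_k(a)$ of degree $k\ge1$, where $a\in(N_\BC\oplus T)(-k)$. Put
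\[
\BV_N=\bigoplus_d\Hom(\BD_{N,d},\one(-d)),\qquad \BV_T=\bigoplus_d\Hom(\BD_{T,d},\one(-d)).
\]
Given an algebra morphism $\BD\to\Fh(M_w)$, the \emph{state} of a cycle $y$ is the functional $E\mapsto\int yE$.

Write $p=\sum_{k\geq0}p_k/k!$ with $p_0=(w,-)$. For functionals $y_1,y_2$ attached to $w_1,w_2$, define
\begin{equation}\label{vertex}
\big(Y(y_2,z)y_1\big)(E)=(y_1\otimes y_2)\left(\frac{E\big(p^{(1)}+e^zp^{(2)}\big)}{c\big(z;(p^{(2)\vee},p^{(1)})\big)}\right).
\end{equation}
This is Joyce's formula \cite{Jo}. It is the tensor product of an operation on $\BV_N$ and an operation on $\BV_T$. The latter is the vertex operation of the Heisenberg vertex algebra of $T$. Its generating field is the transpose of $\sum_{k\ge1}(kz^{k-1}\partial/\partial p_k-z^{-k-1}p_k)$.

Let $\omega\in\BV_T$ send $p_1(x)p_1(x')$ to $(x,x')$ and all other monomials to zero. Up to sign it is the conformal vector, of central charge $\dim T=21$. Let $\Vir\subset\BV_T$ be the vertex subalgebra it generates. A functional, or a cycle with that state, is \emph{standard} if it lies in $\BV_N\otimes\Vir$.

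\begin{lemma}\label{lem:vir}
\emph{(a)} Standard functionals are preserved by the coefficients of $Y$, by multiplication with $N$-descendents, by $p\mapsto-p$, and by the normalization $p\mapsto e^{-p_1(w)/w^2}p$.

\emph{(b)} A standard functional which vanishes in cohomology is zero. The same holds for a sum $\sum_kp_k(x)\,y_k$ with $y_k$ standard, viewed as a function of $x\in T$.
\end{lemma}
\begin{proof}
(a) The subalgebra $\Vir$ is stable under $Y$, under $-1_T$, and under $L_{-1}$. The operator $L_{-1}$ is the transpose of infinitesimal twisting.

(b) The module $\Vir$ is a quotient of the universal vacuum module of central charge $21$. Let $a_j$ denote the Heisenberg modes. Commuting $a_k(x)$ past the Virasoro operators shows that the second kind of functional has its $T$-part in the Virasoro module generated by $x\mapsto a_{-1}(x)$. That module is a quotient of the Verma module with $(c,h)=(21,1)$. Both the vacuum module and this Verma module are simple \cite{FF}. The realization map is a nonzero morphism of Virasoro modules on each, so it is injective.
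\end{proof}

\section{Proof of main result}\label{sec:proof}
\subsection{Reduction}\label{sec:reduction}
We first settle the statement in cohomology.

\begin{lemma}\label{lem:coh}
The identities of Theorem~\ref{thm:main} hold in $H^*(X,\BQ)$.
\end{lemma}
\begin{proof}
Let $Q=[\exp(L)\sqrt{\td_X}]_n$. Since $(L,L)=-(n+3)/2$, parallel transport and \cite{Ma2} give a ring isomorphism $H^*(X,\BC)\cong H^*(S^{[n]},\BC)$ which preserves integrals and Chern classes, and takes $L$ to the dual of the line class of $C^{[n]}$. By \cite[Sec.~3.3]{Ob1}, the components of codimension $k>n$ vanish and $Q$ corresponds to $[C^{[n]}]$. So $Q$, like $[P]$, is killed by $L^\perp$ and has square $(-1)^n(n+1)$.

Since $T_X|_P=T_P+\Omega_P$ in $K$-theory,
\[
\int_PQ=\chi(\p^n,\CO(-n-2))=(-1)^n(n+1).
\]
Thus $[P]-Q$ is a real $(n,n)$-class of square zero. It is killed by a real $(1,1)$-class in $L^\perp$ that lies in the positive cone. The spin group of $H^{1,1}(X,\mathbb R)$ acts on $H^*(X,\mathbb R)$ by Hodge ring automorphisms \cite{LL}, and moves this class to a K\"ahler class. The Hodge--Riemann relations give $[P]=Q$.
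\end{proof}

Write $H^2(X,\BZ)$ as the complement of a vector $v\in\Lambda$, as in \cite[Sec.~9]{Ma3}. By Bakker's classification \cite[Secs.~3--4]{Ba}, there are roots $s,t$ satisfying \eqref{Ptype} with $v=s+t$ and $L=(s-t)/2$. Let $N$ be the saturation of the span of $s$, $t$ and an ample class, and let $\mathcal D$ contain the period of $X$.

The plane deforms with $X$ as long as $N$ stays algebraic \cite{Vo}, and rational equivalence specializes. So we may assume that the period of $X$ is very general in $\mathcal D$. Let $g$ be any isometry of $\Lambda$ acting trivially on $N^\perp$. By (M0) and the Torelli theorem \cite[Cor.~9.9]{Ma3}, $X$ is birational to $M_{gv}$ under some isomorphism $\Bbbk\cong\BC$. The correspondence of Rie\ss\ \cite{Ri} then gives an isomorphism of algebras
\begin{equation}\label{riess}
\Fh(X)\cong\Fh(M_{gv})
\end{equation}
preserving integrals and Chern classes. We will show that, for a suitable $g$, all classes in Theorem~\ref{thm:main} are standard on $M_{gv}$.

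\subsection{Weights}
\begin{lemma}\label{lem:weights}
Let $w$ be admissible and orthogonal to the first two roots of a frame. Put $m=n(w)$, and let $\lambda,\bar\lambda\in w^\perp_\BC$ be isotropic with $(\lambda,\bar\lambda)=1$.

The algebra $\Fh(M_w)$ is graded by weights $-m,\dots,m$, and the integral kills nonzero weights. The classes $p_k(\lambda)$ and $p_k(\bar\lambda)$ have weights $1$ and $-1$, while $p_k(w)$ and $\F^T(w',w)$ have weight $0$. The projector onto weight $j$ is the part of $c_{2m}(\F(w,w))$ of weight $j$ in the second factor. In particular $p_1(\lambda)^{m+1}=0$, and the projector onto weight $m$ is $p_1(\bar\lambda)^m\boxtimes p_1(\lambda)^m/m!$.
\end{lemma}
\begin{proof}
By (M4), $\R_{r_1}\R_{r_2}$ acts on the algebra $\Fh(M_w)$. It fixes $p_k(w)$ and $\F^T$. It scales $p_k(\lambda)$ and $p_k(\bar\lambda)$ by $\epsilon^{\pm1}$, where $\epsilon$ is not a root of unity. Expanding $[\Delta]=c_{2m}(\F^N+\F^T)$ therefore decomposes the identity into eigenprojectors. Since $p_0(\lambda)=p_0(\bar\lambda)=0$, each unit of weight costs at least one codimension on each factor.
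\end{proof}

The next lemma extends the relation $p_1(\lambda)^{m+1}=0$ to spaces without such reflections. We obtain a relation for a Zariski dense set of roots and then evaluate it at a complex root.

\begin{lemma}\label{lem:split}
Let $W$ be the group of a frame containing $s$. Let $w$ be admissible with $w^2>0$. Suppose that $w\wedge r_0$ is primitive and $(w,r_0)$ is even for some $r_0\in Ws$. Then $p_1(\lambda)^{n(w)+1}=0$ in $A^*(M_w)$ for all isotropic $\lambda\in w^\perp_\BC$.
\end{lemma}
\begin{proof}
Put $m=n(w)$. By Lemma~\ref{lem:dense}, there is a set of roots $r\in Ws$, dense in the quadric $\{r^2=-2\}\subset N_\BC$, with the following properties: $w\wedge r$ is primitive, $(w,r)=2k$ for an integer $k>0$, and $w''=w+kr$ has anisotropic complement. This complement contains $r$. So Lemma~\ref{lem:weights}, for a suitable frame, gives $p_1(\rho)^{m+k^2+1}=0$ on $M_{w''}$ for both isotropic lines $\BC\rho\subset(w'')^\perp_\BC$.

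Apply $[-,1]^\dagger$ for the Hall pairs $(w+jr,r)$, $j=k-1,\dots,0$. With $\kappa=(\rho,r)$ and $G=\F(r,w)$, property (M5) gives on $M_w$
\[
\Res_{z_1,\dots,z_k}\Big(p_1(\rho)+\kappa\sum z_i\Big)^{m+k^2+1}\frac{\prod_{i<j}(z_i-z_j)^2}{\prod_ic(z_i;G)}=0 .
\]
By the Jacobi--Trudi formula, this residue sends the Schur polynomial $s_{\mu+(k^k)}(z)$ to $\pm k!\,s_\mu(G)$, with a fixed sign, and kills all other Schur polynomials. Let $H_\mu$ be the product of the hook lengths of $\mu$, and $c(\square)$ the content of a box. The hook formulas turn the relation into
\[
\sum_{|\mu|\le m+1}\frac{\kappa^{|\mu|}\,p_1(\rho)^{m+1-|\mu|}}{(m+1-|\mu|)!\,H_\mu}\,s_\mu(G)\prod_{\square\in\mu}\frac{k+c(\square)}{2k+c(\square)}=0 .
\]
By \eqref{linear}, the left side is a rational function of $(r,\rho)$ with values in a finite-dimensional subspace of $A^{m+1}(M_w)$. Where $w''\ne0$, the pairs $(r,\BC\rho)$ form a flat double cover of the quadric. So the relation holds at all complex pairs with $w''\neq0$ and $2k\notin\BZ$.

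Take $r=cw+\lambda$ with $c^2w^2=-2$, and $\rho=\lambda$. Then $k$ is not real, $w''=k\lambda$, and $\kappa=0$. Only the term $p_1(\lambda)^{m+1}$ remains.
\end{proof}

\subsection{Key computation}
From now on $m=n(u)$, and $\lambda,\bar\lambda\in u^\perp_\BC$ are as in Lemma~\ref{lem:weights}. We use the weights on $M_u$ defined by $s,s'$, and write
\[
\lambda_k=p_k(\lambda),\qquad \phi=\lambda_1^m,\qquad \psi=\lambda_1^{m-1},\qquad o=\lambda_1\bar\lambda_1/m .
\]
Barred symbols are defined in the same way from $\bar\lambda$.

\begin{prop}\label{prop:key}
\emph{(a)} A class of weight $m-1$ in $A^j(M_u)$ is zero if $j>m+1$.

\emph{(b)} For any frame $(s,s',r_3)$, every monomial of weight $m-1$ in the $N$-descendents lies in $\BC\psi+\BC\psi o$.

\emph{(c)} For the standard frame, $\psi\cdot\F^T(r,u)=0$ for every root $r\in N$.

The same statements hold with $\lambda$ and $\bar\lambda$ exchanged.
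\end{prop}
\begin{proof}
(a) Every term of the projector contains, on the first factor, a monomial of codimension at least $m-1$.

(b) In codimension $m$ the only monomial is $\lambda_1^{m-2}\lambda_2$. The weight $m-1$ part of the relation $c_{2m-1}(\F(u,u))=0$ reads
\[
\bar\psi\boxtimes\lambda_1^{m-2}\lambda_2=\bar\lambda_1^{m-2}\bar\lambda_2\boxtimes\psi .
\]
Integrating against $\psi o$ on the first factor gives $\lambda_1^{m-2}\lambda_2=0$.

In codimension $m+1$ the monomials are $\lambda_1^m\bar\lambda_1=m\psi o$ and
\begin{equation}\label{three}
\lambda_1^{m-1}p_2(u),\qquad \lambda_1^{m-2}\lambda_3,\qquad \lambda_1^{m-3}\lambda_2^2,
\end{equation}
the last occurring only if $m\ge3$. By \eqref{u} and Lemma~\ref{lem:dense}, there is a dense set of roots $r\in Ws$ such that $(u,r)$ is a Hall pair and $K=(u,r)$ is even. Lemma~\ref{lem:split} applies to $u+r$ with $r_0=r$. So \eqref{push} gives
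\begin{equation}\label{rel}
\sum_{i=0}^{m+1}\binom{K+m}{m+1-i}\kappa^i\,p_1(\rho)^{m+1-i}\,h_i(\F(r,u))=0,\qquad \kappa=(\rho,r),
\end{equation}
for isotropic $\rho\perp u+r$. By \eqref{linear} this is polynomial in $(r,\rho)$. As before, it holds for all complex pairs with $r^2=-2$.

Take its weight $m-1$ part. Restrict it to a curve of pairs through $(r,\rho)=(cu+\lambda,\lambda)$, where $c^2u^2=-2$, on which $\kappa$ is not identically zero. At this point $\kappa=0$ and $K$ is not real. The coefficients of the monomials \eqref{three} have leading terms
\[
\frac c2\binom{K+m}{m-1}\kappa^2,\qquad\frac13\binom{K+m}{m-2}\kappa^3,\qquad\frac18\binom{K+m}{m-3}\kappa^4 .
\]
They vanish to distinct finite orders, so they are linearly independent functions. Hence each monomial in \eqref{three} vanishes modulo $\BC\psi o$.

(c) Suppose $(r,u)\ne0$. Then $\F^T_k(r,u)$ is proportional to the difference of the classes $p_k(u)$ for the frames $(s,s',r)$ and $(s,s',t)$. For $k=2$, its product with $\psi$ is a multiple of $\psi o$ by (b). It is homologically trivial, so it is zero. For $k>2$ use (a).

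If $(r,u)=0$, replace $r$ by $\R_tr$. This does not change $\F^T$. The new root is not orthogonal to $u$, because $(t,u)\neq0$ and no two roots of $N$ are orthogonal.
\end{proof}

Part (c) is an analogue of Huybrechts' theorem on Chern classes of spherical objects \cite{Hu1}. From now on we use the standard frame and its group $W$.

\subsection{A substitute for the K3 surface}\label{sec:surface}
Put $\langle\xi\rangle=\frac1{(m-1)!}\int_{M_u}\psi\bar\psi\,\xi$ and $b=-\F^T_2(u,u)$. The Fujiki relation gives $\langle o\rangle=1$. By Proposition~\ref{prop:key}(b), the projector onto weight $m-1$ is
\[
\frac{\bar\psi\boxtimes\psi}{(m-1)!}\,\big(b+o\boxtimes1+1\boxtimes o\big),
\]
where the last two coefficients are read off in cohomology.

It follows that multiplication by $\psi$ from weight $0$ to weight $m-1$ is split surjective. Its kernel is the annihilator of $\psi\bar\psi$, and hence also that of $\bar\psi$. Let $\Fs$ be the quotient of the weight zero part of $\Fh(M_u)$ by this ideal. It is a commutative Frobenius algebra in Chow motives, with trace $\langle-\rangle$ and diagonal $b+o\boxtimes1+1\boxtimes o$. Taking the orthogonal complement of $1$ and $o$, we get
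\[
\Fs=\one\oplus T(-1)\oplus\one(-2).
\]
The motive $T$ is as in Section~\ref{sec:states}, and $b$ is the tensor dual to its form. By Lemma~\ref{lem:weights},
\begin{equation}\label{top}
\phi\,\xi=\phi\,\langle o\,\xi\rangle\qquad\text{for $\xi$ of weight zero}.
\end{equation}
Hence $o\cdot T=0$ in $\Fs$. By (M0) and Proposition~\ref{prop:key}(a), $A^j(T(-1))=0$ for $j\ne2$.

On every $M_w$ define
\[
p_k(x)=-k!\,\langle x\cdot\F^T_{k+1}(u,w)\rangle,\qquad x\in T .
\]
These classes lift those of (M2) and satisfy the analogue of \eqref{additive}. In particular $p_1(x)$ is a derivation for the bracket. We now have morphisms $\BD\to\Fh(M_w)$, so cycles have states.

Let $\mathsf E(w',w)$ be the difference between $\F(w',w)$ and the expression \eqref{kunneth} formed with $N_\BC\oplus T$. This error term also satisfies \eqref{additive}.

\subsection{A tower of correspondences}
Choose isotropic vectors $x_\pm\in N^\perp_\BC$ with $(x_+,x_-)=1$, and put $\nu=p_1(x_+)p_1(x_-)$. A cohomology class $y$ on $M_w$ of excess $j\geq0$ is \emph{extremal} if
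\[
\int y\,\nu^j\,p_1(\rho)^{n(w)-j}\ne0\qquad\text{for all nonzero isotropic }\rho\in w^\perp_\BC .
\]
On $M_v$, the class $1$ and the class $P_0$ of the plane in (M6) are extremal. Using (M1) and (M4), we regard $\phi$ and $\psi$ as classes on $M_{\pm\gamma u}$ for each $\gamma\in W$.

\begin{lemma}\label{lem:step}
Let $w$ be admissible with $w^2>0$, and suppose that $w\wedge\gamma_0u$ is primitive for some $\gamma_0\in W\cap\SO(N)$. Given finitely many extremal classes $y$ on $M_w$, there is a vector $u'=e\gamma u$, with $e=\pm1$ and $\gamma\in W\cap\SO(N)$, such that:
\begin{enumerate}
\item[\rm(i)] $(w,u')$ is a Hall pair and $(w+u')^\perp$ is anisotropic;
\item[\rm(ii)] $[y,\phi]$ and $[y,\psi]$ are extremal;
\item[\rm(iii)] $[p_1(x_+)y,\,p_1(x_-)\psi]$ is extremal whenever $y$ has excess one.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dense}, (i) holds for a dense set of $\gamma$, with $e$ the sign of $(w,\gamma u)$.

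Fix $e$. By \eqref{push}, each integral in (ii) and (iii) is $\pm\kappa^{K-1}$ times a polynomial in $(\gamma,\rho)$. The pairs $(\gamma,\BC\rho)$ form a double cover of the locus $w+e\gamma u\neq0$ in $\SO(N_\BC)$. This cover is irreducible, because the function $(w+e\gamma u)^2$ is not a square. So it suffices to show that none of the polynomials vanishes identically on it.

Choose a complex $\gamma$ with $e\gamma u\in\mathbb R_{>0}w$, and take $\rho=\gamma\bar\lambda$. Then $\kappa=0$ and $K>0$.

For (ii), let $y$ have excess $j$, and let the second entry be $\lambda_1^{m-a}$ with $a\in\{0,1\}$. Only the term $i=0$ of \eqref{push} survives. The vectors $\rho+cx_\pm$ are isotropic for all $c$. So the powers of $p_1(\rho+cx_\pm)$ beyond half the dimension vanish in the cohomology of each factor. This leaves a nonzero multiple of
\[
\int_{M_w}y\,\nu^jp_1(\rho)^{n(w)-j}\cdot\int_{M_u}(\lambda_1\bar\lambda_1)^{m-a}\nu^a\ne0 .
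\]

For (iii), invariance under $O(N^\perp_\BC)$ shows that $p_1(x_-)\psi$ pairs to zero with all polynomials in the $N$-descendents. So the terms $i=0,1$ contribute nothing for any $(\gamma,\rho)$, and we may divide by $\kappa^2$. At our point only the summand $\F^T_2$ of $h_2$ contributes. It gives a nonzero multiple of $\int y\,\nu\,p_1(\rho)^{n(w)-1}$.
\end{proof}

Apply the lemma $l=2n+1$ times, starting from $v$ with the classes $1$ and $P_0$, and keeping all classes produced. The hypothesis persists because $(w+u')\wedge u'=w\wedge u'$. We obtain vectors $u_j=e_j\gamma_ju$ and $w=v+u_1+\dots+u_l$. Write
\[
[y;b_1,\dots,b_l]=[\dots[[y,b_1],b_2],\dots,b_l].
\]
Choose $i<j$ with $e_i=e_j$. Let $y(a,a')$ denote the word $[P_0;b_1,\dots,b_l]$ with $b_i=\psi a$, $b_j=\psi a'$, and all other entries equal to $\phi$. The class $p_1(x_+)$ is a derivation which kills $P_0$ and $\phi$. So the following classes on $M_w$ are extremal:
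\begin{gather*}
y_0=[P_0;\phi,\dots,\phi],\qquad y(x_+,x_-),\\
y_1=[1;\phi,\dots,\phi],\qquad y_2=[P_0;\underbrace{\psi,\dots,\psi}_n,\phi,\dots,\phi].
\end{gather*}
The first two have excess $0$, and the last two have excess $n$.

Since $w^\perp$ is anisotropic, there is an isometry $g$ of $\Lambda$ of infinite order which fixes $w$ and $N^\perp$. It acts on $H^*(M_w)$ by (M2). The two extreme eigenspaces in $H^{2d}(M_w)$, $d\le n(w)$, are spanned by the classes $p_1(\rho)^d$. An extremal class has a nonzero component in both. So after replacing $g$ by a large power,
\begin{equation}\label{nonzero}
\int y_0\cdot gy_0\ne0,\qquad\int y(x_+,x_-)\cdot gy_0\ne0,\qquad\int y_2\cdot gy_1\cdot\nu^n\ne0 .
\end{equation}

Repeat the construction with $(gs,gs',gt,gu)$ in place of $(s,s',t,u)$. This gives Chow classes $P_0'$ on $M_{gv}$ and $\phi_j'$ on $M_{gu_j}$. By (M2) and (M5), the resulting words $y_0'$ and $y_1'$ have cohomology classes $gy_0$ and $gy_1$. Note that $g$ need not lie in $W$, and we do not let it act on Chow groups.

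\subsection{The fundamental class is standard}
Put $M=M_{gv}$.

\begin{prop}\label{prop:standard}
The class $1\in A^0(M)$ is standard, and $\mathsf E(gv,gv)=0$.
\end{prop}
\begin{proof}
\emph{Step 1: the primed classes.} Call a class $y$ on $M_a$ \emph{pure} if there are zero-cycles $\zeta_\alpha$ on some of our spaces, and classes $y_\alpha$, such that
\[
y\cdot\F(w',a)=\sum_\alpha\F(w',\zeta_\alpha)\boxtimes y_\alpha\qquad\text{for all }w'.
\]
Here $\F(w',\zeta)$ is the integral of $\F$ over $\zeta$. The same formula then holds for $\F^T$. Since $\F^T_0=0$, the exterior product of two pure classes is killed by $\F^T$.

By (M6), $P_0'$ is pure, and its $\zeta_\alpha$ are roots. By \eqref{top} for the frame $(gs,gs',gt)$, each $\phi_j'$ is pure. Its $\zeta_\alpha$ are roots, together with one zero-cycle $\zeta$ on $M_{gu}$ that is independent of $j$ and has coefficient $e_j\phi'_j$.

Put $\eta=\psi\,\F^T(u,\zeta)$. Only $\F_2^T$ contributes to $\eta$, by Proposition~\ref{prop:key}(a). By Proposition~\ref{prop:key}(c),
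\[
(\psi\boxtimes P_0')\,\F^T=0,\qquad(\psi\boxtimes\phi_j')\,\F^T=e_j\,\eta\boxtimes\phi_j' .
\]
For the unprimed classes both products vanish: $P_0\F^T=0$, and $\langle o\,b\rangle=0$ in $\Fs$.

Now integrate $\psi\,\F^T_2(u,w)\,y_0\,y_0'$ over $M_w$. Using additivity of $\F_2^T$ along $y_0$, we get zero. Using it along $y_0'$, we get $(\sum e_j)\,\eta\int y_0y_0'$. Since $l$ is odd, \eqref{nonzero} gives $\eta=0$. In particular every $p_k(x)$ with $x\in T$ kills $P_0$, $\phi$, $P_0'$ and the $\phi_j'$.

\emph{Step 2: the cubic form on $T$ vanishes.} Define $\Phi:\Fs\otimes\Fs\to\one(-2)$ by
\[
\Phi(a,a')=\int y(a,a')\cdot y_0'.
\]
The derivation $p_1(x)$ kills $y_0'$, $P_0$ and $\phi$. On the two remaining entries it acts by $e_ix$ and $e_jx$. Since $e_i=e_j$,
\[
\Phi(xa,a')=-\Phi(a,xa'),\qquad x\in T.
\]
As $A^0(\Fs)=\BC$, there are scalars $d,d'$ with $\Phi(a,1)=d\langle a\rangle$ and $\Phi(1,a)=d'\langle a\rangle$. Then
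\[
d\,(x,x')=-\Phi(x,x')=d'\,(x,x'),
\]
so $d=d'\ne0$ by \eqref{nonzero}. Moving three factors across gives $d\langle xx'x''\rangle=-d\langle xx'x''\rangle$. Hence the cubic form vanishes. Together with $o\cdot T=0$, this says
\begin{equation}\label{BV}
x\,x'=(x,x')\,o\quad\text{in }\Fs .
\end{equation}
For a K3 surface, this is the transcendental part of the decomposition of the small diagonal in \cite{BV}.

\emph{Step 3: $\psi$ is standard.} We claim that $\F^T(u,u)=-b$ in $\Fs\otimes\Fs$. Components of codimension greater than $4$ vanish for dimension reasons. Take the weight $m-1$ parts of $c_{2m+1}(\F)=0$ and $c_{2m+2}(\F)=0$, and use Proposition~\ref{prop:key}(b) and $o\cdot T=0$. They give
\[
\F^T_3=0,\qquad 6\F^T_4-\tfrac12b^2\in\BC\,o\boxtimes o .
\]
By \eqref{BV}, $b^2=21\,o\boxtimes o$. So $\F^T_4$ is a multiple of $o\boxtimes o$. The multiple is zero, because $\langle p_2(x)\rangle=0$ in cohomology by $O(N^\perp_\BC)$-invariance. This proves the claim.

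Thus in $\Fs$ we have $p_1(x)=x$ and $p_k(x)=0$ for $k\geq2$, and $\mathsf E=0$ in $\Fs\otimes\Fs$. Let $E_N$ and $E_T$ be monomials in the $N$- and $T$-descendents. The integral $\int\psi E_NE_T$ vanishes unless $E_N$ has weight $1-m$. In that case $E_N\in\BC\bar\psi+\BC\bar\psi o$. By \eqref{BV}, the functional $E_T\mapsto\langle E_T\rangle$ is $\omega$, and $E_T\mapsto\langle oE_T\rangle$ is the vacuum. So $\psi$ is standard.

\emph{Step 4: conclusion.} The classes $P_0$, $\phi$, $\psi$ and $\phi'_j$ are all standard. By Steps 1 and 3, $\mathsf E$ kills the exterior product of any two of them, equal or not. By \eqref{additive}, the same holds for any two classes built from them by the operations $[\,,]$ and $[\,,]^\dagger$.

For such classes we may therefore replace $\F$ by \eqref{kunneth} in (M5). Up to sign and normalization, the state of $[y,y']$ is then $\Res_zY(y',z)y$. The state of $[y,y']^\dagger$ is given by the same formula after applying $p\mapsto-p$ to $y'$. By Lemma~\ref{lem:vir}(a), all these classes are standard.

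One of them is
\[
[\dots[[y_2,\phi_l']^\dagger,\phi'_{l-1}]^\dagger,\dots,\phi_1']^\dagger\in A^*(M).
\]
It has excess $n$, so it is a multiple of $1$. By adjunction, its integral against $\nu^n$ is $\int y_2\,y_1'\,\nu^n$, which is nonzero by \eqref{nonzero}.
\end{proof}

\begin{prop}\label{prop:todd}
The class $\sqrt{\td_M}$ is standard.
\end{prop}
\begin{proof}
Let $S$ be a symplectic surface and $\pi:S^{[j,j+1]}\to S^{[j+1]}$ the nested Hilbert scheme. Let $z$ be the first Chern class of its tautological line bundle. Then
\begin{equation}\label{EGL}
\begin{gathered}
\pi_*1=j+1,\\
\pi_*\Big(e^{z/2}\sqrt{\td_{S^{[j]}}}\sqrt{\td_S}\Big)=\ch(\CO^{[j+1]})\sqrt{\td_{S^{[j+1]}}} .
\end{gathered}
\end{equation}
The second formula is Riemann--Roch for $R\pi_*\CO=\CO^{[j+1]}$. It uses that $S^{[j,j+1]}$ is Lagrangian in $S^{[j]}\times S\times S^{[j+1]}$ and has first Chern class $z$.

As in \cite{EGL}, the first formula computes all descendent integrals over $S^{[j]}$ recursively. The recursion uses only the product, unit, trace and diagonal of $H^*(S)$, since $c_1(S)=0$ and $c_2(S)=\Delta^*[\Delta]$. So it defines functionals $I_j$ for every commutative Frobenius algebra in a $\BC$-linear tensor category.

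The Chern character of $T_{S^{[j]}}$ is a descendent expression as well. So the second formula, integrated against descendents, becomes in each degree a linear relation among two-dimensional cobordisms. This relation holds in the localized equivariant cohomology of any disjoint union of copies of $\BC^2$ with weights $(t_i,-t_i)$. These are semisimple Frobenius algebras of arbitrary dimension with generic trace, and on this family distinct cobordisms are linearly independent. Hence the relation holds for every commutative Frobenius algebra.

Apply this to
\[
\one\oplus(\BC C\oplus T)(-1)\oplus\one(-2),
\]
with $C\perp T$, $(C,C)=-2$, and product $aa'=(a,a')o$ on the middle part. Its realization is the cohomology of a K3 surface. Identify $N_\BC$ isometrically with the span of $1,C,o$ so that $gv=(1,0,1-n)$.

In this algebra the classes $1$ and $\sqrt{\td_S}=1+o$ have standard states. Since $S^{[j,j+1]}$ is the projectivization of the universal ideal sheaf, the left sides of \eqref{EGL} are given by the vertex operation, as for $[\,,]^\dagger$. The class $\ch(\CO^{[j+1]})$ is an invertible series in the $N$-descendents. By induction and Lemma~\ref{lem:vir}(a), both $I_j$ and $E\mapsto I_j(\sqrt{\td}\,E)$ are standard.

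After normalization, $I_n$ and the state of $1\in A^0(M)$ are both standard. They agree in cohomology by (M2), so they are equal by Lemma~\ref{lem:vir}(b). By (M3) and $\mathsf E=0$, the class $\sqrt{\td}$ is given by the same element of $\BD$ on both sides.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By (M3) and Proposition~\ref{prop:standard}, the diagonal of $M$ is a polynomial in the classes $(p_i,p_j)$. So a class on $M$ is determined by its state. By Lemma~\ref{lem:vir}(b):
\begin{enumerate}
\item[(A)] a homologically trivial standard class on $M$ is zero;
\item[(B)] a relation $\sum_kE_k\,p_k(x)=0$ for $x\in T$, with $E_k$ polynomials in the $N$-descendents, holds in $\Fh(M)$ once it holds in cohomology.
\end{enumerate}
Identify $\Fh(X)$ with $\Fh(M)$ by \eqref{riess}. Since $L$ is an $N$-descendent, $\exp(L)\sqrt{\td_X}$ is standard. By (A) and Lemma~\ref{lem:coh}, it remains to show that $[P]$ is standard. For this it suffices to prove $p_k(x)|_P=0$ for all $x\in T$.

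Using (M2), identify $H^*(M)$ with $H^*(S^{[n]})$ so that $N_\BC$ becomes the span of $1,C,o$ and $L$ becomes the dual of the line class of $C^{[n]}$. By Lemma~\ref{lem:coh}, $[P]$ then becomes $[C^{[n]}]$. Let $\tilde p=e^cp$ be the descendents of the universal ideal sheaf. Here $c$ is an $N$-descendent of codimension one, so $\tilde p$ is also defined in $\Fh(M)$.

Tautological bundles have rank $n$. So $c_{n+1}(\mathcal L^{[n]})=0$, as a polynomial identity in $c_1(\mathcal L)\in H^2(S,\BC)$. Differentiating it at $yC$ in a direction $x\perp C$ gives
\[
\sum_{k=1}^{n+1}\frac{(-1)^k}{k}\,\tilde p_k(x)\,c_{n+1-k}\big(\CO(yC)^{[n]}\big)=0\qquad\text{for all }y.
\]
The Chern classes here are polynomials in the $N$-descendents. By (B), the relation holds in $\Fh(M)$.

Restrict it to $P$, and let $h$ be the hyperplane class. The Chow groups of $T(-1)$ are concentrated in codimension two, so $\tilde p_k(x)|_P=\epsilon_k(x)h^{k-1}$ for morphisms $\epsilon_k:T\to\one(1)$. The restrictions of $N$-descendents are determined by the cohomology class of $P$. On $C^{[n]}$ we have $c(\CO(yC)^{[n]})=(1-h)^{n-1+2y}$. Therefore
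\[
\sum_{k=1}^{n+1}\frac1k\binom{n-1+2y}{n+1-k}\epsilon_k=0\qquad\text{for all }y .
\]
The binomial coefficients have distinct degrees in $y$. So all $\epsilon_k$ vanish, and $p_k(x)|_P=0$. \qed

\section{Open questions}\label{sec:open}
For generalized Kummer varieties several planes can have the same line class, and \cite[Sec.~4.2]{Ob1} suggests a formula for their average. Our proof relies on spherical objects and does not apply to them.

\begin{question}
Does the averaged formula hold in the Chow ring for the other known deformation types?
\end{question}

The second identity of Theorem~\ref{thm:main} makes sense without a plane.

\begin{question}
Let $X$ be any variety of $K3^{[n]}$-type, and let $D\in A^1(X)_\BC$ satisfy $(D,D)=-(n+3)/2$. Does $[\exp(D)\sqrt{\td_X}]_k$ vanish in $A^k(X)_\BC$ for $k>n$?
\end{question}

\appendix
\section{Moduli spaces at the generic point}
We prove Proposition~\ref{prop:moduli}. Describing deformations of $S^{[n]}$ by noncommutative deformations of $S$ goes back to Markman and Mehrotra \cite{MM}; see \cite{BMS} for a survey. Generic fibres of formal deformations are used in a similar spirit in \cite{HMS2,Hu1}. We need stability conditions only on the special fibre.

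\subsection{The special fibre}
The lattice $N^\perp$ is indefinite of rank $21$, and its discriminant group has at most three generators. So it contains a unimodular hyperbolic plane. In that plane choose a primitive vector $\beta$ with $\beta^2=-4v^2$. Then $N\oplus\BZ\beta$ is primitive in $\Lambda$ and contains the isotropic vector $2v+\beta$. Hence a very general point of $\mathcal D\cap\beta^\perp$ is the period of a projective twisted K3 surface $(S,\alpha)$ with algebraic Mukai lattice $N\oplus\BZ\beta$; see \cite[Sec.~2]{Hu2}.

Inside the distinguished component of its stability manifold \cite{Br,HMS1}, let $\Stab_N$ be a connected component of the locus where the central charge $\mathcal Z$ kills $\beta$. It covers the space of positively oriented central charges in $N_\BC$ that kill no root.

The space $\Stab_N$ is preserved by shifts. For each root $r\in N$ it is also preserved by the twist in a stable spherical object of class $r$. Indeed, $\pm r$ are the only roots killed by a general charge with $\mathcal Z(r)=0$. As in \cite{Br}, a small half-turn around this hyperplane joins a stability condition to its twist.

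Let $w$ be admissible and $\sigma\in\Stab_N$ general. Since $N$ is a direct summand of the algebraic lattice, there are no strictly semistable objects of class $w$. By \cite{BM1,BM2}, $M_\sigma(w)$ is a point if $w^2=-2$. Otherwise it is of $K3^{[n(w)]}$-type and has an ample class coming from $w^\perp\subset N$.

\subsection{Deforming the category}
The flat deformations of the algebroid stack of $\alpha$-twisted sheaves are governed by its Hochschild cohomology \cite{Ko,Lo}. Here $HH^1=HH^3=0$ and $\dim HH^2=22$. So there is a universal formal deformation over $R=\BC[[t_1,\dots,t_{22}]]$. Let $\mathfrak m\subset R$ be the maximal ideal.

By Goodwillie's theorem, the periodic cyclic homology of this deformation is $HP_0=\Lambda\otimes R$. Projecting to the last piece of the Hodge filtration gives the period
\[
\Omega:\Lambda\to HP_0/HN_0\cong HH_{-2}\cong R .
\]
Its derivative is the action of $HH^2$ on $HH_0$, so it identifies $\Lambda^{1,1}$ with $\mathfrak m/\mathfrak m^2$.

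We use the semiregularity theorem in the form given by the Chern character to negative cyclic homology \cite{Pr}; compare \cite{Pe} for K3 categories. It says the following.
\begin{itemize}
\item If a perfect complex of class $w$ exists over an Artinian $R$-algebra, then $\Omega(w)=0$ in that algebra.
\item The trace of its obstruction along a small extension is, up to sign, the value of $\Omega(w)$ in the extension.
\end{itemize}
For a stable object $E$, the trace $\Ext^2(E,E)\to\BC$ is an isomorphism. So $E$ is unobstructed over $R/\Omega(w)$. Thus $M_\sigma(w)$ extends to a smooth proper formal scheme over $R/\Omega(w)$, with a twisted universal family $\CU$.

Over any base on which two such families exist, $\mathcal F=R\Hom(\CU',\CU)[1]$ is a twisted perfect complex, and the trace pairing gives Serre duality. Both facts can be checked modulo $\mathfrak m$.

Over $R_N=R/\Omega(N)$ all the families exist. The determinants of the complexes $\mathcal F$ attached to a frame lift an ample class. So the moduli spaces, the complexes $\mathcal F$, and the morphisms below algebraize. Let $\Bbbk$ be an algebraic closure of the fraction field of $R_N$. The models of $M_w$ are the fibres over $\Bbbk$.

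Put $\F=\ch(\mathcal F)$. For $w^2>0$ we normalize it by formally twisting $\CU$ with $\det\mathcal F(E,\CU)^{-1/w^2}$, where $E$ is a fixed object of class $w$.

The Mukai map to $H^2$ is induced by $\ch(\CU)$, so it is horizontal and respects Hodge filtrations. Hence the period map of the moduli space is $\Omega$. This identifies $\operatorname{Spf}R_N$ with a formal neighbourhood in $\mathcal D$. So $M_w$ is a geometric generic member of a lattice-polarized family which dominates an arithmetic quotient of $\mathcal D$. This gives (M0).

\subsection{Independence of the chamber}
Let $\sigma_\pm\in\Stab_N$ be general and close to $\sigma_0\in\Stab_N$. Let $M_\pm$ be the corresponding models of $M_w$, and put $\Gamma=c_{2n(w)}(\F(M_+,M_-))$.

\begin{lemma}\label{lem:wall}
For every model $M'$ of every $M_{w'}$,
\[
\Gamma\cdot\big(\F(M',M_+)-\F(M',M_-)\big)=0\quad\text{in }A^*(M'\times M_+\times M_-).
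\]
\end{lemma}
\begin{proof}
On the special fibre, both families lie in the finite length abelian category $\CP$ of $\sigma_0$-semistable objects of one phase. Proper nonzero quotients of their objects have finitely many classes $a_i$, none proportional to $w$. If there are none, then $M_+=M_-$ and $\Gamma$ is the diagonal.

Twisting $\CU'$ in a spherical object changes $\F$ as in (M4). So we may replace $w'$ by the two classes $r$ and $\R_rw'$, for any root $r$. Roots are Zariski dense in their quadric. Hence we may assume that $(w,w')\ne0$, and that $w,w'$ span a plane containing no $a_i$.

All three families then exist over the regular ring $R'=R/(\Omega(w),\Omega(w'))$. In it, $\tau=\prod\Omega(a_i)$ is nonzero, and $R_N=R'/\theta$ for a parameter $\theta$.

\emph{Claim.} Let $R'\to\BC[[\varepsilon]]$ be a local homomorphism which does not kill $\tau$. Let $E,E'$ be objects of the two families over it, in either order. If $f:E\to E'$ is nonzero modulo $\varepsilon$, then its cone is $\varepsilon$-power torsion.

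We argue as in Langton's theorem. Push the simple objects of $\CP$ forward from the special fibre. They have no negative Ext groups, and only scalar morphisms between them. So their extension closure is an abelian category of finite length. It contains $E/\varepsilon^k$ and $E'/\varepsilon^k$.

Let $C_k$ be the cokernel of $f$ modulo $\varepsilon^k$. The objects $\varepsilon^jC_{j+1}$ form a chain of quotients of $C_1$, which stabilizes at some $Q$. For $j\gg0$, the homotopy limit over $k$ of $\varepsilon^jC_{j+k}$ is complete and has derived reduction $Q$. So $\Omega$ vanishes on the class of $Q$. As $\tau\ne0$, we get $Q=0$. The cokernels therefore have bounded length. So do the kernels, which have the same central charge. This proves the claim.

On the formal scheme $M_+\times_{R'}M_-$, let $J$ be the locus where there is a nonzero morphism in one of the two directions. Outside $J$, the complex $\mathcal F(\CU_+,\CU_-)$ is a vector bundle of rank $w^2$. The morphisms are parametrized by the projectivizations of the two relative $\Ext^2$ sheaves. By the claim, away from $\tau=0$ these sheaves are cyclic and the tautological morphisms are isomorphisms.

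Suppose $w^2>0$, and put
\[
\mathcal G_\pm=\mathcal F(\CU',\CU_\pm)^{\otimes w^2}\otimes\det\mathcal F(E,\CU_\pm)^{-1}.
\]
These complexes do not change when $\CU_\pm$ is twisted by a line bundle. So they are isomorphic on the projectivizations, up to $\tau$-power torsion. By d\'evissage, for any perfect complex $\mathcal K$ supported on $J$, the classes of $\mathcal K\otimes\mathcal G_+$ and $\mathcal K\otimes\mathcal G_-$ differ by classes of $\tau$-power torsion coherent sheaves.

Such a sheaf is filtered by sheaves killed by $\theta$ and sheaves killed by an element prime to $\theta$. For both kinds, the derived restriction to $\theta=0$ has class zero over $\Bbbk$. Thus $\ch(\mathcal K)$ kills $\F(M',M_+)^{w^2}-\F(M',M_-)^{w^2}$. Since $(w,w')\ne0$, it kills $\F(M',M_+)-\F(M',M_-)$.

Take $\mathcal K=\wedge^k\mathcal F(\CU_+,\CU_-)$ for $k>w^2$. The ideal generated by their Chern characters is stable under the second Adams operation, so it is homogeneous. It therefore contains the Chern classes $c_k$ for $k>w^2$, and in particular $\Gamma$.

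If $w^2=-2$, then $J$ is everything and $\Gamma=1$. The same argument applies with $\mathcal K=\CO$ and $\mathcal G_\pm=\mathcal F(\CU',\CU_\pm)$.
\end{proof}

Property (M3) holds on each model by the argument of \cite{Ma1}. On the blow-up of the diagonal, with exceptional divisor $\mathcal E$, we have $[\mathcal F]=[\mathcal V]+[\CO(\mathcal E)]+[\CO(-\mathcal E)]-2$ for a twisted bundle $\mathcal V$ of rank $2m-2$. So $c_k=0$ for $k>2m$. The classes $c_{2m-1}$ and $c_{2m}$ are supported on the diagonal. The first is then zero, and the second is $[\Delta]$ by Markman's computation of the multiplicity.

The degree of $\Gamma$ over $M_+$ is $\int_{M_-}c_{2n(w)}(\mathcal F(E,\CU_-))$ for a point $E\in M_+$. It depends only on the class of $E$, so it is $1$ by (M3). Likewise $\Gamma$ has degree $1$ over $M_-$.

By Lemma~\ref{lem:wall}, $\Gamma$ and its transpose therefore exchange corresponding polynomials in the classes $\F(M',M_\pm)$, with any number of auxiliary factors $M'$. By (M3), every class is obtained by integrating such a polynomial against a class on the auxiliary factors. So $\Gamma$ is an isomorphism of algebras $\Fh(M_+)\cong\Fh(M_-)$ preserving integrals, and it is the only one preserving all $\F$. As $\Stab_N$ is connected, this identifies all models canonically.

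\subsection{The remaining properties}
Serre duality and the shift give (M1). Spherical twists give (M4).

Property (M2) concerns only the special fibre. For moduli of sheaves it is due to Markman \cite{Ma1,Ma2}; see \cite{Ob2} for the formulation with complex isometries. Our spaces are Fourier--Mukai transforms of moduli spaces of twisted sheaves \cite[Sec.~7]{BM1}. These deform, together with their universal families, to untwisted ones \cite{Yo}.

For (M5) we follow \cite[Lemma~9.3]{BM2}. Choose $\sigma_0\in\Stab_N$ with $\mathcal Z(w_1),\mathcal Z(w_2)>0$. Choose a general $\sigma$ nearby for which $w_1$ has smaller phase than $w_2$. Objects of the corresponding category $\CP$ have classes in $\BZ w_1+\BZ w_2+\BZ\beta$. Modulo $\beta$, the parallelogram spanned by $w_1,w_2$ contains no lattice points other than its vertices. For $\sigma$-stable objects $E_1,E_2,E$ of classes $w_1,w_2,w$, this implies:
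\begin{itemize}
\item $\Hom(E_1,E_2)=\Hom(E_2,E_1)=\Hom(E_2,E)=0$;
\item every nonsplit extension of $E_2$ by $E_1$ is stable;
\item every nonzero map $E\to E_2$ is surjective in $\CP$ with stable kernel.
\end{itemize}
Let $Z$ be the bundle of lines in $\Ext^1(E_2,E_1)$, and put $z=c_1(\CO(-1))$. The universal extension gives \eqref{additive}, and the projective bundle formula gives the first pushforward.

The same scheme parametrizes lines in $\Hom(E,E_2)$. If $R\Hom(\CU,\CU_2)=[V_0\to V_1]$, then $Z$ is the zero scheme of a section of $V_1(1)$ on the bundle of lines in $V_0$. It has the expected dimension, which gives the second pushforward. Both descriptions extend over $R_N$.

For (M6), choose $\sigma_0$ with $\mathcal Z=(v,-)$ on $\BQ s+\BQ t$. The Jordan--H\"older factors of the semistable spherical objects of classes $s$ and $t$ are spherical, by Mukai's lemma. Their classes $a+j\beta$ have $a\in\BQ s+\BQ t$ and $0<(a,v)\le v^2/2$. So $a^2\le v^2/4$, which forces $j=0$. By \eqref{Ptype}, both objects are $\sigma_0$-stable. Since $(s,t)=n+1$, their nonsplit extensions form a $\p^n$. These extensions are stable on one side of $\sigma_0$, and the family extends over $R_N$. \qed

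\end{document}
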